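\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Backward arcs and subgraphs with large minimum semidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a two-paragraph proof of the theorem of Grzesik, R\"odl and Volec that a digraph with $n$ vertices and all outdegrees at least $d$ has a subgraph in which all indegrees and outdegrees are at least
\[
\frac{d(d+1)}{2n}\,.
\]
The same argument, together with a matching construction, gives the optimal bound for every $n$ and $d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Repeatedly deleting a vertex of smallest degree from a graph with $n$ vertices and $m$ edges, one meets a subgraph whose degrees are all at least $m/n$; see Erd\H{o}s~\cite{bib:E}.
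For directed graphs the number of arcs gives no such guarantee, since a dense digraph can be acyclic.
Huang, Ma, Shapira, Sudakov and Yuster~\cite{bib:HMSSY} obtained a substitute for Eulerian digraphs, by way of feedback arc sets and short cycles.
Grzesik, R\"odl and Volec~\cite{bib:GRV} obtained one for digraphs with large minimum outdegree.

In this note, we show that the latter result follows from the undirected argument once the number of edges is replaced by the number of backward arcs in a vertex ordering.

\subsection{Notation}\label{sec:notation}

Our digraphs are finite and have no loops or parallel arcs, but they may contain both $(u,w)$ and $(w,u)$.
Subgraphs have at least one vertex.
We write $\delta^+(G)$ and $\delta^-(G)$ for the smallest outdegree and the smallest indegree in $G$, and $\delta^\pm(G):=\min\{\delta^+(G),\delta^-(G)\}$ for its \emph{minimum semidegree}.
With respect to a linear ordering of the vertices, an arc $(u,w)$ is \emph{backward} if $w$ comes before $u$.
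The letters $n$, $d$ and $c$ stand for nonnegative integers.

\subsection{Our results}

Our main contribution is a short proof of the following theorem.

\begin{theorem}[Grzesik, R\"odl and Volec~\cite{bib:GRV}]\label{thm:main}
If $G$ is an $n$-vertex digraph with $\delta^+(G)\ge d$, then some subgraph $H$ of $G$ satisfies $\delta^\pm(H)\ge\frac{d(d+1)}{2n}$.
\end{theorem}

The only earlier proof we know of is the one in~\cite{bib:GRV}.
It deletes vertices of minimum semidegree one at a time, orders them by the time of deletion, and splits them into two classes according to which degree was small.
It then distinguishes two cases by the size of one class.
In each case it selects $d$ vertices and bounds their outgoing arcs in three separate groups.

We keep the deletions, but send each deleted vertex to the front or to the back of the ordering.
The sets selected in the two cases of~\cite{bib:GRV} then both become the last $d$ vertices, and the case distinction and the three estimates give way to one count of backward arcs.
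The tools are not new.
Building an ordering from both ends is the idea behind the feedback arc set heuristic of Eades, Lin and Smyth~\cite{bib:ELS}, and discarding the smaller of the in-arc and out-arc sets of a vertex appears in the work of Berger and Shor~\cite{bib:BS}.
We regard the lower bound $\binom{d+1}{2}$ on the number of backward arcs as folklore; for regular digraphs it is also a case of~\cite[Theorem~1.1]{bib:HMSSY}.
What we add is the observation that these ideas together prove Theorem~\ref{thm:main}.

The bound of Theorem~\ref{thm:main} was shown in~\cite{bib:GRV} to be asymptotically tight for $d=o(n)$, and the case of linear $d$ was left open.
Changing one line of our proof gives the exact answer in all ranges.

\begin{theorem}\label{thm:exact}
Let $0\le d<n$. The minimum of $\max_{H\subseteq G}\delta^\pm(H)$ over all $n$-vertex digraphs $G$ with $\delta^+(G)\ge d$ equals
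\[
\left\lceil\, n-\tfrac12-\sqrt{\left(n-\tfrac12\right)^2-d(d+1)}\,\right\rceil .
\]
\end{theorem}

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main} and relies on no other result.
Section~\ref{sec:construction} describes the extremal digraphs and derives Theorem~\ref{thm:exact}.
In Section~\ref{sec:dense}, we use it to answer Problem~1 of~\cite{bib:GRV}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $c:=\max_{H\subseteq G}\delta^\pm(H)$.
We show by induction on $k$ that every $k$-vertex subgraph $F$ of $G$ has an ordering with at most $ck$ backward arcs.
This is clear for $k=1$.
For $k>1$, take a vertex $v$ whose indegree or outdegree in $F$ is at most $c$, and order $F-v$ by induction.
Put $v$ first if its indegree is at most $c$, and last otherwise.
The new backward arcs are the arcs entering $v$ or the arcs leaving $v$, respectively, so there are at most $c$ of them.

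Hence $G$ has an ordering with at most $cn$ backward arcs.
For $0\le i<d$, the vertex followed by exactly $i$ others has at least $d-i$ outneighbors before it; this vertex exists because $d<n$.
Therefore
\[
cn\;\ge\; d+(d-1)+\dots+1\;=\;\frac{d(d+1)}2\,. \tag*{$\square$}
\]

\section{Digraphs attaining the exact bound}\label{sec:construction}

In the proof above, a vertex added to an ordering of $j$ vertices creates at most $\min\{c,j\}$ backward arcs.
As $c<n$, the same proof thus gives
\begin{equation}\label{eq:exact}
\binom{d+1}2\;\le\;\sum_{j=1}^{n-1}\min\{c,j\}\;=\;cn-\binom{c+1}2\,.
\end{equation}
We now show that this is the only restriction.
The device of cutting a repetitive sequence of vertices into blocks is adapted from the tournament construction in~\cite[Proposition~2]{bib:GRV}.

\begin{prop}\label{prop:construction}
If $0\le c\le d<n$ satisfy~\eqref{eq:exact}, then there is an $n$-vertex digraph $G$ with $\delta^+(G)=d$ such that $\delta^-(H)\le c$ for every $H\subseteq G$.
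\end{prop}

\begin{proof}
Let $S$ be the concatenation of the rows $R_t:=(1,2,\dots,t)$ for $t=1,\dots,d$.
It has $\binom{d+1}2$ terms, and each $i\le d$ occurs $d-i+1$ times.
Cut $S$ from left to right into blocks $B_1,\dots,B_{n-1}$, where $B_j$ takes the next $\min\{c,j\}$ terms, or all remaining terms (possibly none) if fewer are left.
By~\eqref{eq:exact}, the blocks use up $S$.
They have two properties.
\begin{enumerate}
\item \emph{Every term of $B_j$ is at most $j$.}
The first $j$ blocks have at most $1+\dots+j$ terms in total, so they lie in the rows $R_t$ with $t\le j$.
\item \emph{The terms of $B_j$ are distinct.}
For $j\le c$ we have $B_j=R_j$.
A later block consists of at most $c$ consecutive terms from the rows $R_t$ with $t>c$, and in these rows equal terms are more than $c$ positions apart.
\end{enumerate}

Define $G$ on $\{1,\dots,n\}$ by taking all arcs $(u,w)$ with $u>w$, and the arc $(i,j+1)$ for each term $i$ of each block $B_j$.
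A vertex $i$ has $i-1$ smaller outneighbors.
By the two properties, it has one larger outneighbor for each occurrence of $i$ in $S$.
Its outdegree is therefore $\max\{d,i-1\}$, and so $\delta^+(G)=d$.
Finally, every vertex has at most $c$ smaller inneighbors, so the largest vertex of any subgraph $H$ has indegree at most $c$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Inequality~\eqref{eq:exact} is equivalent to
\[
c^2-(2n-1)c+d(d+1)\le0\,,
\]
and the expression in the theorem is $\lceil r\rceil$, where $r\ge0$ is the smaller root of this quadratic.
For every $n$-vertex $G$ with $\delta^+(G)\ge d$, the integer $c=\max_{H\subseteq G}\delta^\pm(H)$ satisfies~\eqref{eq:exact}, so it is at least $\lceil r\rceil$.
Conversely, $c=d$ satisfies the quadratic inequality because $d<n$.
Hence $r\le\lceil r\rceil\le d$, so $c=\lceil r\rceil$ satisfies it too, and Proposition~\ref{prop:construction} gives a digraph attaining this value.
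\end{proof}

\section{Dense digraphs}\label{sec:dense}

For $\alpha\in(0,1)$, let $h(\alpha)$ be the lower limit, as $n\to\infty$, of the minimum of $\frac1n\max_{H\subseteq G}\delta^\pm(H)$ over all $n$-vertex digraphs $G$ with $\delta^+(G)\ge\alpha n$.
Grzesik, R\"odl and Volec proved that
\[
h(\alpha)\ge\max\left\{\frac{\alpha^2}2,\;1-\sqrt{3-4\alpha+\alpha^2}\right\}
\]
and asked for the value of $h(\alpha)$~\cite[Problem~1]{bib:GRV}.
Theorem~\ref{thm:exact} with $d=\lceil\alpha n\rceil$ shows that
\[
h(\alpha)=1-\sqrt{1-\alpha^2}\qquad\text{for all }\alpha\in(0,1)\,.
\]

They also asked about the analogous function $\widehat h(\alpha)$ for oriented graphs, where opposite pairs of arcs are forbidden and $\alpha<\frac12$.
The lower bound carries over, so $\widehat h(\alpha)\ge1-\sqrt{1-\alpha^2}$.
The digraphs of Proposition~\ref{prop:construction} do contain opposite pairs, however, and we leave this question open.

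\begin{problem}[{\cite[Problem~2]{bib:GRV}}]
What is $\widehat h(\alpha)$ for $0<\alpha<\frac12$?
\end{problem}

\end{document}
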